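\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\aN}{{{}^\ast\mathbb N}}
\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\sE}{\mathsf E}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathsf R}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\leB}{\le_{\mathtt B}}
\newcommand{\leCD}{\le_{\mathtt{CD}}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Glimm--Effros dichotomies in the nonstandard domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

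\begin{document}
\maketitle

\begin{abstract}
Kanovei and Reeken determined which monadic equivalence relations on the hyperintegers are smooth. We characterize smoothness for all Borel and all countably determined equivalence relations. In particular we prove their Glimm--Effros conjecture: a Borel equivalence relation on $\aN$ is not Borel smooth if and only if one of two relations is Borel reducible to it, namely finite distance on an infinite interval, or equality of hyperfinite binary sequences at all finite places. A similar dichotomy holds for countably determined smoothness. Both follow from a theorem on relations determined by any number $\kappa$ of internal sets in a $\kappa^+$-saturated universe. Either such a relation is the kernel of a definable function on every complete type, or the monadic relation of a fast cut, restricted to an interval, is reducible to it.
\end{abstract}

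In nonstandard descriptive set theory the internal sets play the role of the basic open sets. They generate the Borel sets and the larger class of countably determined (CD) sets; see \cite{he,kkml}. Kanovei and Reeken \cite{kr} began the study of reducibility of equivalence relations (ERs) in this setting. Their central result, Theorem~6 of \cite{kr}, concerns the {\bf monadic} relations $\M_U$, which identify hyperintegers $x,y$ when $|x-y|$ belongs to a given additive CD cut $U$. These relations form two chains, one for countably cofinal cuts and one for countably coinitial cuts. The ``slow'' cuts $d\N$ and $d/\N$ lie at the bottom of the chains, and the remaining cuts are ``fast''. No monadic relation is Borel smooth, and only those given by the cuts $d\N$ are CD-smooth.

This classification was later extended to cuts of uncountable cofinality or coinitiality \cite{eff,klr}. Outside the monadic family, CD relations with countable classes are known to be CD-smooth \cite[Theorem~4]{kr}. That theorem generalizes one of Jin \cite{jin} and was in turn extended to relations with small classes in \cite{eff}. For arbitrary Borel ERs, Kanovei and Reeken proposed an analog of the {\bf Glimm--Effros dichotomy} of Harrington, Kechris and Louveau \cite{hkl}. Their conjecture \cite[\S14]{kr} says, in effect, that bounded pieces of the slow monadic relations are the only obstacles to Borel smoothness. To our knowledge it has remained open.

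We prove the conjecture (Theorem~\ref{tB}). We also find the obstacles to {\bf CD-smoothness}, for every CD relation (Theorem~\ref{tCD}). Thus the smoothness criterion for monadic relations extends to all CD relations, and the two slow relations, restricted to intervals, form a basis for all non-smooth Borel ERs. Behind these results is Theorem~\ref{tL}, which shows that the fast monadic relations are the only obstacles to a {\bf local} form of smoothness. It requires no countability assumption, and so it also covers the uncountable cofinalities considered in \cite{eff,klr}.

The proofs regard $\aN$, with some internal predicates, as a saturated model of arithmetic, and study an ER on one complete type at a time. We use three familiar tools of model theory: tree indiscernibles, which go back to Shelah (see \cite{kks}); coheir sequences; and Ehrenfeucht's lemma \cite{ehr}. The versions we need are proved below. Krupi\'nski, Pillay and Rzepecki \cite{kpr} characterized smoothness, in the classical sense, for invariant ERs with boundedly many classes on a complete type. Here the number of classes is unrestricted. Our main step, in Section~\ref{local}, is to show that an ER to which no fast monadic relation reduces is clopen in the space of types of indiscernible pairs. The classical dichotomies enter only at the end, when the types are put together.

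\subsection{Notation}

References to numbered items of \cite{kr} follow its arXiv version dated December 2001.

\head{Nonstandard setup.}
We fix an infinite cardinal $\kappa$ and a $\kappa^+$-saturated nonstandard universe. Thus {\sf Saturation} applies to families of at most $\kappa$ internal sets. In all statements about Borel or CD relations, $\kappa=\aleph_0$.

A number $c\in\aN$ is identified with $[0,c)$, and ${}^\nu a$ is the set of internal maps $[0,\nu)\to[0,a)$. Pairs and hyperfinite sequences are tacitly coded by hyperintegers. The Cantor space is $2^\N$, and $\sE_0$ is eventual equality on it.

\head{Sets and reductions.}
An {\it atom\/} of a family of subsets of $\aN^n$ is a class of points that belong to exactly the same members of the family. A set is {\it $\kappa$-determined\/} if it is a union of atoms of a family of at most $\kappa$ internal sets; CD means $\aleph_0$-determined. {\it Borel\/} sets are the members of the $\sigma$-algebra generated by the internal sets. A map is classified by its graph.

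A {\it reduction\/} of an ER $\mathsf F$ to an ER $\sE$ is a map $\vartheta$ between their domains such that $x\mathrel{\mathsf F}y\iff\vartheta(x)\E\vartheta(y)$. We write $\leB$, $\leCD$, $\le_\kappa$ for the existence of a Borel, CD, $\kappa$-determined reduction. An ER is {\it B-smooth}, {\it CD-smooth}, {\it $\kappa$-smooth\/} if it is reducible, in the corresponding sense, to the equality relation $\Delta$ on $\aN$.

An ER $\sE$ on $X\sq\aN$ is {\it locally $\kappa$-smooth\/} if there is a family of at most $\kappa$ internal sets such that, for each of its atoms $A$, some internal function $f$ satisfies
\[
x\E y\iff f(x)=f(y)\qquad(x,y\in A\cap X).
\]

\head{Monadic relations.}
Let $U$ be an additive cut, that is, an initial segment closed under addition, with $\N\sq U\ne\aN$. Then $x\mathrel{\M_U}y$ means $|x-y|\in U$. We write $\M_U\res c$ for the restriction to $[0,c)$, {\it always assuming that $c\notin U$}.

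We call $U$ {\it fast\/} if, for some limit ordinal $\lambda\le\kappa$ and positive hyperintegers $d_\alpha$, $\alpha<\lambda$, one of the following holds:
\begin{itemize}
\item (the {\it cofinal\/} case) the $d_\alpha$ increase, all $d_{\alpha+1}/d_\alpha$ are infinite, and $U=\bigcup_\alpha[0,d_\alpha)$;
\item (the {\it coinitial\/} case) the $d_\alpha$ decrease, all $d_\alpha/d_{\alpha+1}$ are infinite, and $U=\bigcap_\alpha[0,d_\alpha)$.
\end{itemize}
For $\kappa=\aleph_0$ these are the fast cuts of \cite[\S8]{kr}. The other additive CD cuts are the {\it slow\/} cuts $d\N=\bigcup_n[0,nd)$ and $d/\N=\bigcap_{n\geq1}[0,d/n)$.

For infinite $\nu$, let $\D$ be the ER on ${}^\nu2$ given by $\xi\res\N=\eta\res\N$. In \cite{kr} it is denoted by $\mathsf D_{\mathtt{ext}}({}^\N2)$. For $G\sq2^\N$, let $\D_G$ be its restriction to the CD set $\{\xi:\xi\res\N\in G\}$. The choice of $\nu$ does not matter, since truncation and padding with zeros are internal reductions.

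\subsection{Three dichotomies}

The first theorem is the conjecture of Kanovei and Reeken.

\begin{theorem}\label{tB}
Let $\sE$ be a Borel ER on a Borel set $X\sq\aN$. Exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] $\sE$ is B-smooth;
\item[\rm(II)] $\M_\N\res c\leB\sE$ for some infinite $c$, or $\D\leB\sE$.
\end{enumerate}
\end{theorem}

The relation $\M_\N$ is CD-smooth \cite{jin}, so CD-smoothness needs a different list of obstacles.

\begin{theorem}\label{tCD}
Let $\sE$ be a CD ER on a CD set $X\sq\aN$. Exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] $\sE$ is CD-smooth;
\item[\rm(II)] $\M_U\res c\leB\sE$ for some fast countably cofinal cut $U$ and some $c\notin U$, or $\D_G\leCD\sE$ for some uncountable $G\sq2^\N$.
\end{enumerate}
If $\sE$ is Borel, the last condition can be replaced by $\D\leB\sE$.
\end{theorem}

For general CD relations the sets $G$ cannot be avoided; see Section~\ref{final}. The third theorem holds for every $\kappa$.

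\begin{theorem}\label{tL}
Let $\sE$ be a $\kappa$-determined ER on a $\kappa$-determined set $X\sq\aN$. Exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] $\sE$ is locally $\kappa$-smooth;
\item[\rm(II)] $\M_U\res c\le_\kappa\sE$ for some fast cut $U$ and some $c\notin U$.
\end{enumerate}
If $\kappa=\aleph_0$, the reduction in {\rm(II)} can be chosen Borel. If the universe is $(2^\kappa)^+$-saturated, then {\rm(I)} holds if and only if $\sE$ is $2^\kappa$-smooth.
\end{theorem}

We prove the theorems in reverse order, after two preparatory sections.

\subsection{Types}

A {\it language\/} $L$ consists of $+,\cdot,<$ and at most $\kappa$ internal relations on $\aN$. {\it Definable\/} means first-order $L$-definable without parameters. Sets defined with parameters are internal. Hence the $L$-structure $\aN$ satisfies full induction, and every finitely satisfiable set of at most $\kappa$ formulas with parameters, in at most $\kappa$ unknowns, has a solution.

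Let $S_n$ be the compact space of complete $n$-types. The map $\tp:\aN^n\to S_n$ is onto. We write $\bar x\models p$ for $\tp\bar x=p$, and $\bar x\equiv\bar y$ for $\tp\bar x=\tp\bar y$. A set is {\it invariant\/} if it is closed under $\equiv$. We identify an invariant subset of $\aN^n$ with the corresponding subset of $S_n$, so that definable sets are the clopen ones. A set is $\kappa$-determined iff it is invariant for some $L$. It is Borel iff, for some countable $L$, it is a Borel subset of the compact metrizable space $S_n$.

Let $\dcl z$ be the set of all $g(z)$, where $g:\aN\to\aN$ is definable. Every nonempty set definable from $z$ meets $\dcl z$, in its least element.

\begin{lemma}\label{types}
{\rm(i)} If $\bar x\equiv\bar x'$, then for every $y$ there is $y'$ with $\bar xy\equiv\bar x'y'$.

{\rm(ii)} If the type of $w$ over $z$ has finitely many realizations, then $w\in\dcl z$.

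{\rm(iii) (Ehrenfeucht \cite{ehr})} If $w\in\dcl z$ and $w\equiv z$, then $w=z$.
\end{lemma}

\begin{proof}
Part (i) is an instance of {\sf Saturation}. In (ii), {\sf Saturation} gives a finite set definable from $z$ that contains $w$, and $w$ is its $k$th element for some $k\in\N$.

For (iii), suppose that $w=g(z)\ne z$ with $g$ definable. Join $x$ to $g(x)$ whenever $g(x)-x$ has the same sign as $w-z$. This graph is definable. It has no hyperfinite cycle, since such a cycle would be a strictly monotone periodic orbit of $g$. The parity of the distance from $x$ to the least vertex of its internal component is therefore a definable function that differs at $z$ and $w$.
\end{proof}

By (ii), {\it an invariant function agrees, on each type in its domain, with a definable function}. So $\kappa$-smooth relations are locally $\kappa$-smooth. It also follows that the Borel maps are exactly the maps that are countable unions of internal functions restricted to Borel sets, and that each of our classes of maps is closed under composition.

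\subsection{Two facts about monadic relations}

Both lemmas adapt arguments of \cite[\S\S9--12]{kr} to bounded intervals and arbitrary $\kappa$. The first shows that (I) and (II) are incompatible in each of the three theorems.

\begin{lemma}\label{nonsmooth}
{\rm(i)} $\M_\N\res c$ is not B-smooth.

{\rm(ii)} If $G$ is uncountable, then $\D_G$ is not CD-smooth.

{\rm(iii)} If $U$ is fast and $\M_U\res c\le_\kappa\sE$, then $\sE$ is not locally $\kappa$-smooth.
\end{lemma}

\begin{proof}
Call an internal set $P\sq[0,c)$ {\it positive\/} if $\#P/c$ is not infinitesimal. We use the following observation.
\begin{itemize}
\item[$(*)$] If $P$ is positive, $0<d<d'\le c$, and $d'/d$ is infinite, then there are $x,y\in P$ with $d\le y-x<d'$.
\end{itemize}
Indeed, otherwise every interval of length $d'$ contains at most $d$ points of $P$, and $\#P\le2cd/d'$.

(i) A Borel reduction to equality agrees with an internal function $g$ on a Borel set of positive Loeb measure, hence on a positive internal set $P$. The finite distances between points of $P$ form the internal set $\{|x-y|:x,y\in P,\ g(x)=g(y)\}$. So they are all less than some $d\in\N$. By overspill, no distance lies in $[d,d')$ for some infinite $d'\le c$. This contradicts $(*)$.

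(ii) A CD reduction to equality is covered by the graphs of internal functions $g_n$, $n\in\N$. Let $v$ be its value on $\{\xi:\xi\res\N=\sigma\}$, where $\sigma\in G$. This set is covered by $\bigcup_ng_n^{-1}(v)$. By {\sf Saturation}, so is $\{\xi:\xi\res k=\sigma\res k\}$ for some $k\in\N$. Hence $v=g_n(\xi)$ for some $n$ and some $\xi$ which is a finite word padded with zeros. Only countably many $v$ have this form.

(iii) Suppose that $\sE$ is locally $\kappa$-smooth. Choose $L$ so that $c$ and the members of the witnessing family are definable and the reduction is invariant. The non-positive definable subsets of $[0,c)$ form a proper ideal, so some type $p$ in $[0,c)$ avoids them all. On $p$ the reduction agrees with a definable function, and it maps $p$ into one atom. Thus there is an internal $f$ such that $|x-y|\in U\iff f(x)=f(y)$ for all $x,y\models p$. By {\sf Saturation}, $(*)$ holds for the set of realizations of $p$.

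In the cofinal case, for every $\alpha$ there are $x,y\models p$ with $d_\alpha\le y-x<d_{\alpha+1}$, and these satisfy $f(x)=f(y)$. {\sf Saturation} gives $x,y\models p$ with $f(x)=f(y)$ and $y-x\ge d_\alpha$ for all $\alpha$, a contradiction. In the coinitial case, for all large $\alpha$ there are $x,y\models p$ with $d_{\alpha+1}\le y-x<d_\alpha$, and these satisfy $f(x)\ne f(y)$. {\sf Saturation} now gives $x,y\models p$ with $f(x)\ne f(y)$ and $|x-y|\in U$, again a contradiction.
\end{proof}

The second lemma lets us work with sequences of digits. Let $a\ge2$, let $\lambda\le\kappa$ be a limit ordinal, and let $\{i_\alpha\}_{\alpha<\lambda}$ be strictly increasing in $[0,\nu)$. Put $J=\bigcup_\alpha[0,i_\alpha]$ and define two ERs on ${}^\nu a$:
\[
\xi\mathrel{\R^+_{a,J}}\eta\iff\xi,\eta\text{ agree outside }J,\qquad
\xi\mathrel{\R^-_{a,J}}\eta\iff\xi,\eta\text{ agree on }J.
\]
The associated additive cuts are $U^+=\bigcup_\alpha[0,a^{i_\alpha})$ and $U^-=\bigcap_\alpha[0,a^{\nu-i_\alpha})$. Both are fast if $a$ is infinite. If $a=2$ and $J=\N$, then $U^+=\N$, $U^-=2^\nu/\N$, and $\R^-_{2,\N}=\D$.

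\begin{lemma}\label{digits}
Let $c=a^{\nu-1}$. Then $\M_{U^\pm}\res c\le_\kappa\R^\pm_{a,J}$, by a Borel reduction if $\lambda=\omega$.
\end{lemma}

\begin{proof}
Fix the sign and omit it. Put $d_\alpha=a^{i_\alpha}$ for the sign $+$, and $d_\alpha=a^{\nu-i_\alpha}$ for the sign $-$. Note that $c\notin U$. Identify $[0,a^\nu)$ with ${}^\nu a$ by expansion in base $a$, starting from the least significant digit for $+$ and from the most significant digit for $-$. Then $\lfloor x/d_\alpha\rfloor=\lfloor y/d_\alpha\rfloor$ holds for all large $\alpha$ if $x\mathrel\R y$, and fails for all large $\alpha$ otherwise. In particular $\R\sq\M_U$.

Let $m_\alpha(x)$ be the least multiple of $d_\alpha$ greater than $x$. Call $x$ {\it exceptional\/} if $m_\alpha(x)$ is eventually constant, and then let $\tilde x$ be the eventual value. For other $x$ put $\tilde x=x$. Always $\tilde x-x\in U$, so $\tilde x<a^\nu$ for $x<c$. No $\tilde x$ is exceptional, because for exceptional $x$ we eventually have $m_\alpha(\tilde x)=\tilde x+d_\alpha$.

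Suppose that $x<y<a^\nu$ and $y-x\in U$, but $x\mathrel\R y$ fails. For all large $\alpha$, the interval $(x,y]$ contains exactly one multiple of $d_\alpha$, namely $m_\alpha(x)$. Of any two numbers $d_\alpha$ one divides the other, so these multiples coincide and $x$ is exceptional. Thus $\R$ and $\M_U$ agree on non-exceptional points, and $x\mapsto\tilde x$ is a reduction. Its graph is obtained from internal sets by quantifying over $\lambda$, so it has the required class.
\end{proof}

\subsection{Stacks and towers}\label{towers}

From now on $\sE$ is an ER on $X$, and $L$ is a language for which $\sE$ and $X$ are invariant. In this section and the next we fix a type $p\in X$.

For $s,s'\in\N^n$ and $1\le k\le n$, write $s<_ks'$ if $s_k<s'_k$ and $s_j=s'_j$ for all $j>k$.

\begin{definition}
A sequence $(t_1,\dots,t_n)$ in $S_2$ is a {\it stack\/} if there are $x_s\models p$, $s\in\N^n$, such that $\tp(x_s,x_{s'})=t_k$ whenever $s<_ks'$. Let $I$ be the set of all $t$ such that $(t)$ is a stack.
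\end{definition}

Thus $t\in I$ means that $t$ is the common type of all increasing pairs in an infinite sequence of realizations of $p$. Constant sequences are allowed, so $I\cap\sE\ne\emptyset$.

We need one more relation. Let $\Lambda(u,q,t)$ mean that there are $x,y,x',y'$ with
\[
\tp(y,x)=\tp(y',x')=u,\qquad\tp(y,y')=q,\qquad\tp(x,x')=t.
\]
In words, $t$ results from $q$ by moving both ends along $u$. We shall use three facts.
\begin{enumerate}
\item[(S1)] The stacks of length $n$ form a closed set. Subsequences of stacks are stacks.
\item[(S2)] If $(t,u)$ is a stack and $u\in\sE$, then $t\in\sE$.
\item[(S3)] $\Lambda$ is closed. If $\Lambda(u,q,t)$ and $u\in\sE$, then $q\in\sE\iff t\in\sE$.
\end{enumerate}
The closedness assertions follow from {\sf Saturation}. For subsequences, fix the unused coordinates. For (S2), note that $x_{00}\E x_{01}$ and $x_{10}\E x_{01}$. The rest of (S3) is transitivity of $\sE$.

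\begin{lemma}\label{extend}
{\rm(i)} If $(t_1,\dots,t_n)$ is a stack, $n\ge1$, and $q\in I$, then there is $t$ such that $(t_1,\dots,t_n,t)$ is a stack and $\Lambda(t_n,q,t)$.

{\rm(ii)} If $y_i\models p$ for $i\in\N$, then the closure of $\{\tp(y_i,y_j):i<j\}$ meets $I$.
\end{lemma}

\begin{proof}
(i) Let $\{y_i\}$ witness $q\in I$. By {\sf Saturation}, for each $i$ there is an array witnessing $(t_1,\dots,t_n)$ whose entry at $(0,\dots,0)$ is $y_i$. Discard its entries with $s_n=0$, shift the $n$th index, and call the remaining entries $x_{(s,i)}$. Then $\tp(y_i,x_{(s,i)})=t_n$ for all $s\in\N^n$. So the array $\{x_s\}_{s\in\N^{n+1}}$ satisfies
\begin{equation}\label{cross}
\Lambda(t_n,q,\tp(x_s,x_{s'}))\quad\text{whenever }s_{n+1}<s'_{n+1}.
\end{equation}

Fix a nonprincipal ultrafilter on $\N$. Call $A\sq\N^{n+1}$ {\it large\/} if for almost all $s_{n+1}$, for almost all $s_n$, \dots, for almost all $s_1$, we have $s\in A$. The large sets form an ultrafilter. Taking limits along it, put
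\[
t=\lim_s\lim_{s'}\tp(x_s,x_{s'}).
\]
By \eqref{cross} and (S3), $\Lambda(t_n,q,t)$ holds.

An {\it $m$-block\/} is the image of a map $\{0,\dots,m-1\}^n\to\N^{n+1}$ that preserves $<_1,\dots,<_n$ and has constant last coordinate. Every large set contains an $m$-block: choose the coordinates successively, from the last to the first. Let $\psi\in t$ and put $A_s=\{s':\psi(x_s,x_{s'})\}$. The set $A$ of all $s$ with $A_s$ large is itself large. Choose $m$-blocks $B_0,\dots,B_{m-1}\sq A$ so that $B_k\sq A_s$ for all $s\in B_0\cup\dots\cup B_{k-1}$. Together they give an array indexed by $\{0,\dots,m-1\}^{n+1}$. Its $<_k$-pairs have type $t_k$ for $k\le n$, and its $<_{n+1}$-pairs satisfy $\psi$. As $m$ and $\psi$ are arbitrary, {\sf Saturation} shows that $(t_1,\dots,t_n,t)$ is a stack.

(ii) The same argument with $n=0$ shows that $\lim_i\lim_j\tp(y_i,y_j)\in I$.
\end{proof}

A transfinite sequence $\{t_\alpha\}_{\alpha<\lambda}$ is an {\it ascending tower\/} if $(t_{\alpha_1},\dots,t_{\alpha_n})$ is a stack whenever $\alpha_1<\dots<\alpha_n$. It is a {\it descending tower\/} if this holds whenever $\alpha_1>\dots>\alpha_n$. For a tower of limit length put
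\[
K_\alpha=\overline{\{t_\beta:\beta\le\alpha\}},\qquad
Q_\alpha=\overline{\{t_\beta:\beta\ge\alpha\}},\qquad
Q=\bigcap_\alpha Q_\alpha.
\]
The set $Q\sq I$ of {\it cluster points\/} is nonempty. Applying (S1) twice, we see that any two cluster points form a stack, in either order. By (S2), either $Q\sq\sE$ or $Q\cap\sE=\emptyset$.

\begin{definition}
A tower of limit length $\lambda\le\kappa$ is {\it critical\/} if
\begin{itemize}
\item it is ascending, its terms lie in $\sE$, and its cluster points lie outside $\sE$; or
\item it is descending, its terms lie outside $\sE$, and its cluster points lie in $\sE$.
\end{itemize}
\end{definition}

\begin{lemma}\label{realize}
If there is an ascending, resp.\ descending, critical tower of length $\lambda$, then some $\R^+_{\nu,J}$, resp.\ $\R^-_{\nu,J}$, has an internal reduction to $\sE$. Here $\nu$ is infinite and $J$ is given by a sequence of length $\lambda$.
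\end{lemma}

\begin{proof}
For distinct $\xi,\eta\in{}^\nu\nu$, the {\it level\/} of the pair is the last place $i$ where they differ in the ascending case, and the first such place in the descending case. The pair is {\it increasing\/} if $\xi(i)<\eta(i)$. We look for $\nu$, a strictly increasing sequence $\{i_\alpha\}_{\alpha<\lambda}$ below $\nu$, and an internal map $h$ from ${}^\nu\nu$ to the realizations of $p$, such that every increasing pair of level $i$ satisfies, for all $\alpha$,
\[
i\le i_\alpha\ \Longrightarrow\ \tp(h(\xi),h(\eta))\in K_\alpha,\qquad
i\ge i_\alpha\ \Longrightarrow\ \tp(h(\xi),h(\eta))\in Q_\alpha.
\]
A closed set is an intersection of at most $\kappa$ definable sets, so these requirements amount to at most $\kappa$ formulas. Finitely many of them mention only some indices $\alpha_0<\dots<\alpha_{n-1}$. They are satisfied by $\nu=n$, $i_{\alpha_k}=k$, and a finite part of an array witnessing the corresponding stack. (In the descending case, reverse the order of the coordinates.) By {\sf Saturation} all the requirements can be met, and then $\nu$ is infinite.

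Let $J=\bigcup_\alpha[0,i_\alpha]$ and let $t$ be the type of the image of an increasing pair of level $i$. If $i\notin J$, then $t\in Q$. If $i\in J$, then $t\in K_\alpha$ for some $\alpha$. For such $t$, in the ascending case $(t,t_{\alpha+1})$ is a stack by (S1), and $t\in\sE$ by (S2). In the descending case $(t_{\alpha+1},t)$ is a stack, and $t\notin\sE$ by (S2). So $t\in\sE$ is equivalent to $i\in J$ in the ascending case and to $i\notin J$ in the descending case. This says that $h$ is the required reduction.
\end{proof}

\begin{corollary}\label{critical}
A critical tower implies {\rm(II)} of Theorem~\ref{tL}. If $\kappa=\aleph_0$, the reduction is Borel, and moreover:
\begin{enumerate}
\item[\rm(i)] an ascending critical tower gives $\M_U\res c\leB\sE$ for a fast countably cofinal $U$ and some $c\notin U$, and $\M_\N\res c'\leB\sE$ for some infinite $c'$;
\item[\rm(ii)] a descending critical tower gives $\D\leB\sE$.
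\end{enumerate}
\end{corollary}

\begin{proof}
The assertions on fast cuts follow from Lemmas~\ref{realize} and~\ref{digits}. If $\lambda=\omega$, extend $\{i_n\}$ to an internal increasing sequence $\{i_n\}_{n<\nu'}$ below $\nu$. Given $\xi\in{}^{\nu'}2$, put the digit $\xi(n)$ in place $i_n$ and zeros elsewhere. This is an internal reduction of $\R^\pm_{2,\N}$ to $\R^\pm_{\nu,J}$. It gives (ii) directly, and the rest of (i) by Lemma~\ref{digits}.
\end{proof}

\subsection{Types without critical towers}\label{local}

Throughout this section we assume that the fixed type $p$ has no critical tower. Put $C=I\cap\sE$. We show that $C$ is clopen in $I$, and then obtain a definable complete invariant for $\sE$ on $p$.

\begin{lemma}\label{closed}
$C$ is closed.
\end{lemma}

\begin{proof}
First we note a consequence of Lemma~\ref{extend}(i).
\begin{itemize}
\item[$(\dagger)$] If an ascending tower in $C$ has a last term $u$, and $q\in C$, then the tower can be extended by some $t\in C$ with $\Lambda(u,q,t)$.
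\end{itemize}
Indeed, for each finite subsequence ending with $u$, the types $t$ that extend it to a stack and satisfy $\Lambda(u,q,t)$ form a nonempty closed set. These sets are downward directed. A point of their intersection belongs to $C$ by (S3).

Enumerate the formulas in two variables as $\psi_\alpha$, $\alpha<\kappa$. We build an ascending tower $\{u_\alpha\}_{\alpha\le\kappa}$ in $C$. A {\it candidate\/} at stage $\alpha$ is a type in $C$ that extends $\{u_\beta\}_{\beta<\alpha}$ to an ascending tower. Candidates always exist. At stage $0$ take any element of $C$, and at successor stages use $(\dagger)$. At a limit stage any cluster point extends the tower, by (S1), and it lies in $\sE$ because the tower is not critical. Let $u_\alpha$ be a candidate; if $\alpha<\kappa$ and some candidate contains $\psi_\alpha$, choose one that does.

Put $u=u_\kappa$ and $K=\overline{\{u_\alpha:\alpha<\kappa\}}$. For $t\in K$ the pair $(t,u)$ is a stack, so $K\sq\sE$. We claim that
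\[
C=\{q\in I:\Lambda(u,q,t)\text{ for some }t\in K\}.
\]
The inclusion $\supseteq$ follows from (S3). Conversely, given $q\in C$, apply $(\dagger)$ to the whole tower. The resulting type $t$ was a candidate at every stage. Therefore $\psi_\alpha\in t$ implies $\psi_\alpha\in u_\alpha$, which shows that $t\in K$. This proves the claim. The right-hand side is closed because $K$ is compact and $I$ and $\Lambda$ are closed.
\end{proof}

\begin{lemma}\label{open}
$C$ is open in $I$.
\end{lemma}

\begin{proof}
In this proof ``clopen'' refers to the space $I$. For $V\sq I$ put
\[
V^+=\{t\in I:\Lambda(u,q,t)\text{ for some }u,q\in V\}.
\]
We have $C^+\sq C$, and $C$ is closed. By compactness, for each clopen $O\supseteq C$ we can choose a clopen $O'$ with $C\sq O'\sq O$ and $(O')^+\sq O$.

Suppose that $C$ is not open. Write $C=\bigcap_{\alpha<\lambda}O_\alpha$ with all $O_\alpha$ clopen and the cardinal $\lambda$ as small as possible. Then $\omega\le\lambda\le\kappa$. There is a decreasing sequence of closed sets $V_\alpha\sq I$, $\alpha<\lambda$, such that
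\[
\bigcap_\alpha V_\alpha=C,\qquad V_\alpha\ne C,\qquad V_{\alpha+1}^+\sq V_\alpha.
\]
For $\lambda=\omega$ take $V_0=O_0$ and $V_{n+1}=V_n'\cap O_{n+1}$. For $\lambda>\omega$ take
\[
V_\alpha=\bigcap_{\beta\le\alpha}(O_\beta\cap O_\beta'\cap O_\beta''\cap\cdots).
\]
In both cases $V_\alpha$ is an intersection of fewer than $\lambda$ clopen sets, and so differs from $C$.

Choose $q_\alpha\in V_{\alpha+1}\setminus C$. We claim that there is a descending tower $\{t_\alpha\}_{\alpha<\lambda}$ with
\[
t_\alpha\in V_\alpha\quad\text{and}\quad\Lambda(t_{\alpha+1},q_\alpha,t_\alpha)\qquad(\alpha<\lambda).
\]
These conditions, and the conditions for being a tower, are closed in $I^\lambda$. So it suffices to satisfy those that involve only given indices $\alpha_1>\dots>\alpha_n$. Start with any $t_{\alpha_1}\in C$. By Lemma~\ref{extend}(i), successively extend the stack $(t_{\alpha_1},\dots,t_{\alpha_k})$ by a type $t_{\alpha_{k+1}}$ with $\Lambda(t_{\alpha_k},q_{\alpha_{k+1}},t_{\alpha_{k+1}})$. Inductively, both $t_{\alpha_k}$ and $q_{\alpha_{k+1}}$ lie in $V_{\alpha_{k+1}+1}$, so $t_{\alpha_{k+1}}\in V_{\alpha_{k+1}}$. This proves the claim.

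If some $t_\alpha$ were in $\sE$, then (S2) would give $t_{\alpha+1}\in\sE$, and (S3) would give $q_\alpha\in\sE$. So no $t_\alpha$ is in $\sE$. But all cluster points lie in $\bigcap_\alpha V_\alpha=C$. The tower is critical, a contradiction.
\end{proof}

\begin{lemma}\label{kernel}
There is a definable function $f$ such that $x\E y\iff f(x)=f(y)$ for all $x,y\models p$.
\end{lemma}

\begin{proof}
{\it Part 1: definition of $f$.}
The closed relation $C\cup C^{-1}\cup\Delta$ is contained in the ER $\sE\cup\Delta$. Hence its third power under composition misses the closed set $I\setminus C$. By compactness there is a definable, reflexive, symmetric relation $\theta\supseteq C$ with $\theta^3\cap I=C$.

Thus $\theta^3\setminus\theta$ misses $I$. By Lemma~\ref{extend}(ii), no infinite sequence of realizations of $p$ is pairwise related by $\theta^3\setminus\theta$. By {\sf Saturation}, the same is true of some definable set $P$ containing all realizations of $p$. Define $Z\sq P$ by recursion: $z\in Z$ iff $z\in P$ and no smaller element of $Z$ is $\theta$-related to $z$. Then $Z$ is definable, and every $x\in P$ is $\theta$-related to an element of $Z$. Let $f(x)$ be the least such element, and put $f=0$ outside $P$. We claim that
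\begin{equation}\label{onI}
\text{for }t\in I:\qquad t\in\sE\iff t\text{ contains the formula }f(x)=f(y).
\end{equation}
If $t$ contains this formula, then $t\in\theta^2\sq\theta^3$, so $t\in C$. Conversely, let $t\in C$ be witnessed by a sequence $\{x_i\}$. If $t$ did not contain the formula, the $f(x_i)$ would be distinct elements of $Z$. They would be pairwise related by $\theta^3\setminus\theta$, contrary to the choice of $P$.

{\it Part 2: if $x,y\models p$ and $f(x)=f(y)$, then $x\E y$.}
Let $z$ be the common value. Then $x$ and $y$ have the same type $r$ over $z$. Every formula of $r$ has a solution in $\dcl z$, so there is an ultrafilter on $\dcl z$ such that each formula of $r$ holds almost everywhere. Choose $w_0,w_1,\dots$ so that $w_i$ satisfies exactly those formulas with parameters $z,x,y,w_0,\dots,w_{i-1}$ that hold almost everywhere on $\dcl z$. Each $w_i$ realizes $r$.

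Let $v\in\{x,y,w_0,\dots,w_{i-1}\}$. Then $\psi(v,w_i)$ holds iff $\psi(v,n)$ holds for almost all $n\in\dcl z$. This depends only on the type of $v$ over $z$, which is $r$. So all these pairs $(v,w_i)$ have one type $t$, and the sequence $\{w_i\}$ shows that $t\in I$. Since $f(w_i)=z$ for all $i$, \eqref{onI} gives $t\in\sE$. Hence $x\E w_0\E y$.

{\it Part 3: if $x,y\models p$ and $x\E y$, then $f(x)=f(y)$.}
Let $z=f(x)$ and $Y=\{y':(y',z)\equiv(y,z)\}$. For $y'\in Y$ choose $x'$ with $(x',y',z)\equiv(x,y,z)$. Then $y'\E x'$, and $x'\E x$ by Part~2. So the set of types of pairs from $Y$ is contained in $\sE$. This set is closed, by {\sf Saturation}.

If $f$ took infinitely many values on $Y$, Lemma~\ref{extend}(ii) would give a type in $I\cap\sE$ containing the formula $f(x)\ne f(y)$, contrary to \eqref{onI}. So $f[Y]$ is finite. But $f[Y]$ is the set of realizations of the type of $f(y)$ over $z$. By Lemma~\ref{types}(ii), $f(y)\in\dcl z$. Since $f(y)\equiv f(x)=z$, Lemma~\ref{types}(iii) gives $f(y)=z$.
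\end{proof}

\subsection{Putting the types together}\label{glue}

By Corollary~\ref{critical}, a critical tower for some $p\in X$ gives alternative (II), in its strongest form, in each of the three theorems. So in this section and the next we assume that {\it no type in $X$ has a critical tower}.

For each $p\in X$ choose a function $f_p$ as in Lemma~\ref{kernel}. For $x\models p$ put
\[
b(x)=f_p(x),\qquad\pi(p)=\tp b(x).
\]
Then $b$ is invariant, and
\begin{equation}\label{code}
x\equiv y\ \Longrightarrow\ \bigl(x\E y\iff b(x)=b(y)\bigr).
\end{equation}

Write $p\sim p'$ if some $\sE$-class contains realizations of both $p$ and $p'$. By Lemma~\ref{types}(i), {\it every\/} class that meets $p$ then meets $p'$. So $\sim$ is an ER on the types in $X$. Choose a representative $p_e$ in each $\sim$-class $e$. Let $e(x)$ be the $\sim$-class of $\tp x$, and put $b^*(x)=b(y)$, where $y\E x$ and $y\models p_{e(x)}$. By \eqref{code}, $b^*$ is a well-defined invariant function, and
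\begin{equation}\label{complete}
x\E y\iff e(x)=e(y)\ \text{ and }\ b^*(x)=b^*(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tL}]
The functions $f_p$ witness (I). With Corollary~\ref{critical} and Lemma~\ref{nonsmooth}(iii), this proves everything except the last sentence of the theorem.

Let the universe be $(2^\kappa)^+$-saturated. If (I) holds, there is no critical tower, so \eqref{complete} is available. There are at most $2^\kappa$ classes $e$, and we can assign distinct hyperintegers $n_e$ to them. The map $x\mapsto\langle b^*(x),n_{e(x)}\rangle$ reduces $\sE$ to equality, and it is invariant once the $n_e$ are added to the language. So $\sE$ is $2^\kappa$-smooth. Conversely, if $\sE$ is $2^\kappa$-smooth, then Lemma~\ref{nonsmooth}(iii), with $2^\kappa$ in place of $\kappa$, excludes (II).
\end{proof}

From now on $\kappa=\aleph_0$. Let $\{g_k\}_{k\in\N}$ enumerate the definable functions $\aN\to\aN$. If $\sE$ is Borel, we take $L$ such that $X\sq S_1$ and $\sE\sq S_2$ are Borel.

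Write $p\sim_kp'$ if there are $x\models p$ and $y\models p'$ with $x\E y$ and $b(y)=g_k(b(x))$.

\begin{lemma}\label{borel}
{\rm(i)} If $x\E y$, then $\dcl b(x)=\dcl b(y)$. Hence $\sim$ is the union of the relations $\sim_k$.

{\rm(ii)} If $p\sim_kp'$, then $x\E y\iff b(y)=g_k(b(x))$ for all $x\models p$ and $y\models p'$.

{\rm(iii)} If $\sE$ is Borel, we can take $f_p=g_{k(p)}$ with $p\mapsto k(p)$ Borel. Then $\pi$, all $\sim_k$, and $\sim$ are Borel.
\end{lemma}

\begin{proof}
(i) Let $z=b(x)$ and suppose that $(w,z)\equiv(b(y),z)$. Choose $x',y'$ with $(x',y',w,z)\equiv(x,y,b(y),z)$. Then $b(x')=z$, so $y'\E x'\E x\E y$ by \eqref{code}. Using \eqref{code} again, $w=b(y')=b(y)$. Lemma~\ref{types}(ii) gives $b(y)\in\dcl z$. The other inclusion is symmetric.

(ii) By Lemma~\ref{types}(i) there is $y'\models p'$ with $x\E y'$ and $b(y')=g_k(b(x))$. Apply \eqref{code} to $y$ and $y'$.

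(iii) The function $g_k$ can serve as $f_p$ iff every $t\in S_2$ with both projections equal to $p$ belongs to $\sE$ exactly when it contains the formula $g_k(x)=g_k(y)$. This defines a coanalytic set of types $p\in X$ for each $k$, and these sets cover $X$. A countable cover of a Borel set by coanalytic sets has a disjoint Borel refinement, by the reduction theorem and Souslin's theorem \cite[\S\S14, 35]{kec}. This gives $k(p)$, and then $\pi$ is Borel.

The relation $\sim_k$ is analytic by definition. Every realization of $\pi(p')$ equals $b(y)$ for some $y\models p'$. So, by (ii), $p\sim_kp'$ holds iff $g_k$ sends $\pi(p)$ to $\pi(p')$ and all pairs $x\models p$, $y\models p'$ with $b(y)=g_k(b(x))$ lie in $\sE$. This condition is coanalytic. Hence $\sim_k$ is Borel, and so is $\sim$.
\end{proof}

For Borel $\sE$ we always choose the $f_p$ as in (iii). The next lemma turns maps into $S_1$ into internal maps. For a finite binary word $s$, let $\bar s\in2^\N$ be its extension by zeros.

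\begin{lemma}\label{lift}
Let $\varphi:2^\N\to S_1$ be continuous. For $m\in\N$ let $h_m:{}^m2\to\aN$ satisfy $h_m(s)\models\varphi(\bar s)$. Then there are an infinite $\nu$ and an internal $h:{}^\nu2\to\aN$ with $h(\xi)\models\varphi(\xi\res\N)$ for all $\xi$. We may also impose on $h$ countably many internal conditions, each of which holds for all but finitely many $h_m$.
\end{lemma}

\begin{proof}
For each formula $\psi$, the truth of $\psi\in\varphi(\sigma)$ depends on a fixed finite set of digits of $\sigma$. So the requirement that $\psi(h(\xi))\iff\psi\in\varphi(\xi\res\N)$ for all $\xi$ is an internal condition on $h$, and it holds for $h_m$ when $m$ is large. Apply {\sf Saturation}.
\end{proof}

\begin{lemma}\label{fibre}
Suppose that some fibre $\pi^{-1}(r)$ meets uncountably many $\sim$-classes. Then $\D_G\leCD\sE$ for an uncountable $G$. If $\sE$ is Borel, then $\D\leB\sE$.
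\end{lemma}

\begin{proof}
For some definable $f$, the set $\{p\in\pi^{-1}(r):f_p=f\}$ contains an uncountable set $T$ of pairwise $\sim$-inequivalent types. Take a continuous surjection $\varphi:2^\N\to\overline T$ and a set $G$ that $\varphi$ maps bijectively onto $T$.

Fix $z\models r$. The function $f$ sends every type in $\overline T$ to $r$, so each of these types has a realization $x$ with $f(x)=z$. By Lemma~\ref{lift} there is an internal $h$ with $h(\xi)\models\varphi(\xi\res\N)$ and $f(h(\xi))=z$ for all $\xi$. Let $\xi\res\N$ and $\eta\res\N$ belong to $G$. If they are equal, then $h(\xi)\E h(\eta)$ by \eqref{code}. Otherwise the types of $h(\xi)$ and $h(\eta)$ are $\sim$-inequivalent. So $h$ reduces $\D_G$ to $\sE$.

If $\sE$ is Borel, we use Silver's theorem \cite{sil}: a Borel ER with uncountably many classes on a Borel subset of a Polish space has a Cantor set of pairwise inequivalent points. Thus $T$ can be chosen homeomorphic to $2^\N$, and we take $G=2^\N$.
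\end{proof}

\begin{proof}[Proof of Theorem~\ref{tCD}]
By Lemma~\ref{fibre} it remains to prove (I) when each fibre of $\pi$ meets only countably many $\sim$-classes. In that case we can choose numbers $n_e\in\N$ so that $e\mapsto(\pi(p_e),n_e)$ is injective. The map $\vartheta(x)=\langle b^*(x),n_{e(x)}\rangle$ is invariant, hence CD. Since $\tp b^*(x)=\pi(p_{e(x)})$, the value $\vartheta(x)$ determines $e(x)$. By \eqref{complete}, $\vartheta$ reduces $\sE$ to equality.
\end{proof}

\subsection{The Borel dichotomy}

Here we prove Theorem~\ref{tB}, keeping the assumptions and notation of Section~\ref{glue}. By Lemma~\ref{fibre} we may also assume that
\begin{equation}\label{ctbl}
\text{each fibre of }\pi\text{ meets only countably many }{\sim}\text{-classes.}
\end{equation}

We use two classical results on standard Borel spaces. First, a Borel ER is either Borel reducible to equality on $2^\N$, or $\sE_0$ is Borel reducible to it \cite{hkl}. Second, by theorems of Lusin and Novikov, an analytic set with countable sections is covered by the graphs of countably many Borel functions \cite[\S\S18, 35]{kec}. Apply the first result to $\sim$.

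\medskip\noindent
{\it Case 1: there is a Borel map $\gamma$ into $2^\N$ with $p\sim p'\iff\gamma(p)=\gamma(p')$.}
We show that $\sE$ is B-smooth. The analytic set $\{(\gamma(p),\pi(p)):p\in X\}$ has countable sections in both directions, by Lemma~\ref{borel}(i) and \eqref{ctbl}. So there are Borel maps $\rho_i:2^\N\to S_1$ and $\rho'_j:S_1\to2^\N$, $i,j\in\N$, such that every $p\in X$ satisfies $\pi(p)=\rho_i(\gamma(p))$ and $\gamma(p)=\rho'_j(\pi(p))$ for some $i,j$.

Given $x\models p$, take the first pair $(i,j)$, in a fixed enumeration of $\N^2$, for which there is $z$ with
\[
\dcl z=\dcl b(x),\qquad\tp z=\rho_i(\gamma(p)),\qquad\rho'_j(\tp z)=\gamma(p).
\]
Such a pair exists, as $z=b(x)$ shows. For this pair $z$ is unique, by Lemma~\ref{types}(iii). Put $\vartheta(x)=\langle z,j\rangle$. The first condition says that $z=g_k(b(x))$ and $b(x)=g_l(z)$ for some $k,l$. So $i$, $j$ and the least suitable $k$ are Borel functions of $p$, and $\vartheta$ is Borel.

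The value $\vartheta(x)$ depends only on $\gamma(p)$ and $\dcl b(x)$, hence only on the $\sE$-class of $x$. Conversely, let $\vartheta(x)=\vartheta(y)=\langle z,j\rangle$. Then $\gamma(\tp x)=\rho'_j(\tp z)=\gamma(\tp y)$. Replacing $x$ by an equivalent point, we may assume that $x\equiv y$. Since $\vartheta$ is invariant, $(x,z)\equiv(y,z)$. So $b(x)=g_l(z)$ implies $b(y)=g_l(z)$, and $x\E y$ by \eqref{code}. Thus $\vartheta$ reduces $\sE$ to equality.

\medskip\noindent
{\it Case 2: there is a Borel reduction $\varphi$ of $\sE_0$ to $\sim$.}
We show that $\M_\N\res c\leB\sE$ for some infinite $c$. For a finite set $u\sq\N$ and a binary sequence $\sigma$, let $\sigma+u$ be the result of changing the digits of $\sigma$ in $u$. For $\sigma\in2^\N$, let $k_u(\sigma)$ be the least $k$ with $\varphi(\sigma)\sim_k\varphi(\sigma+u)$. The functions $k_u$ are Borel.

By \eqref{ctbl}, $\pi\circ\varphi$ is countable-to-one, so $2^\N$ is a countable union of Borel sets on which it is injective. Borel functions are continuous on a dense $G_\delta$ set. Hence there is a nonmeagre Borel set $B\sq2^\N$ on which
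\begin{equation}\label{good}
\pi\circ\varphi\text{ is injective},\quad f_{\varphi(\sigma)}\text{ is a fixed function }f,\quad\varphi\text{ and all }k_u\text{ are continuous}.
\end{equation}

The set $B$ contains a subcube of the form $\{v\,\sigma_0w_0\,\sigma_1w_1\ldots:\sigma\in2^\N\}$, where $v$ and the $w_n$ are finite words. Indeed, $B$ includes the intersection of a cylinder, given by a word $v$, with countably many dense open sets $O_n$. Choose $w_n$ recursively so that each of the finitely many cylinders $v\,\sigma_0w_0\dots\sigma_nw_n$ lies in $O_n$. The identification of this subcube with $2^\N$ preserves $\sE_0$ and takes a change of a fixed finite set of digits to another such change. So we may assume that \eqref{good} holds on all of $2^\N$.

The types $\varphi(\bar s)$, for finite words $s$, are all $\sim$-equivalent. Hence we can choose all the points $h_m(s)\models\varphi(\bar s)$, $s\in{}^m2$, $m\in\N$, in a single $\sE$-class. By \eqref{good}, $f\circ h_m$ is injective. By Lemma~\ref{borel}(ii), $f(h_m(s+u))=g_{k_u(\bar s)}(f(h_m(s)))$ for $u\sq m$. Each $k_u$ depends on finitely many digits, so for each $u$ this is an internal condition. Lemma~\ref{lift} gives an internal map $h$ on some ${}^\nu2$ such that $f\circ h$ is injective and, for all $\xi$ and all finite $u\sq\N$,
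\[
h(\xi)\models\varphi(\xi\res\N),\qquad f(h(\xi+u))=g_{k_u(\xi\res\N)}(f(h(\xi))).
\]
By Lemma~\ref{borel}(ii), $h(\xi)\E h(\xi+u)$.

Conversely, let $h(\xi)\E h(\eta)$. Then $\xi\res\N$ and $\eta\res\N$ are $\sE_0$-equivalent, so $(\xi+u)\res\N=\eta\res\N$ for some $u$. The points $h(\xi+u)$ and $h(\eta)$ are equivalent and have the same type. By \eqref{code} they have the same value under $f$, whence $\eta=\xi+u$.

An internal subset of $\N$ is finite, so $\xi$ and $\eta$ agree outside $\N$ iff $\eta=\xi+u$ for some finite $u\sq\N$. Thus $h$ reduces $\R^+_{2,\N}$ to $\sE$, and Lemma~\ref{digits} gives $\M_\N\res2^{\nu-1}\leB\sE$.

\medskip
The two alternatives are incompatible by Lemma~\ref{nonsmooth}, so Theorem~\ref{tB} is proved.\qed

\subsection{Final remarks and a problem}\label{final}

\head{The theorems in terms of cuts.}
Say that a Borel ER $\sE$ {\it admits\/} an additive CD cut $U$, $\N\sq U\ne\aN$, if $\M_U\res c\leB\sE$ for some $c\notin U$. Our results then read as follows:
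\[
\begin{array}{lcl}
\sE\text{ is B-smooth}&\iff&\sE\text{ admits no cut};\\[0.3ex]
\sE\text{ is CD-smooth}&\iff&\sE\text{ admits only cuts of the form }d\N;\\[0.3ex]
\sE\text{ is locally }\aleph_0\text{-smooth}&\iff&\sE\text{ admits only slow cuts}.
\end{array}
\]
For this translation, note that $x\mapsto dx$ reduces $\M_\N\res\lfloor c/d\rfloor$ to $\M_{d\N}\res c$. The map $\xi\mapsto\lfloor\min(c,d)\sum_k\xi(k)3^{-k-1}\rfloor$ reduces $\D$ to $\M_{d/\N}\res c$, and $\D$ admits the cut $2^\nu/\N$ by Lemma~\ref{digits}.

\head{Sharpness of Theorem~\ref{tB}.}
Both relations in (II) are needed. The relation $\D$ is not reducible to $\M_\N$, since the latter is CD-smooth. No $\M_\N\res c$ is Borel reducible to the $\Pi^0_1$ relation $\D$, by the proof of \cite[Lemma~12.1]{kr}.

The parameter $c$ disappears if one compares $\sE\times\Delta$ instead of $\sE$, as suggested in \cite[\S14]{kr}. Indeed, $\M_\N\leB(\M_\N\res c)\times\Delta$: first move every point at finite distance from a multiple of $c$ to that multiple, then take the remainder and quotient modulo $c$. For this domain-independent reducibility, $\{\M_\N,\D\}$ is a two-element basis of the non-B-smooth Borel ERs.

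\head{Sharpness of Theorem~\ref{tCD}.}
For CD relations one cannot replace $\D_G$ by $\D$. There is an uncountable universally null set $G\sq2^\N$, that is, one which carries no nonzero finite Borel measure vanishing on points; see \cite{mil}. The relation $\D_G$ is not CD-smooth. It is locally $\aleph_0$-smooth, so no fast monadic relation is CD-reducible to it.

Suppose that $\D\leCD\D_G$. The reduction agrees with an internal function $g$ on a set $Y\sq{}^\nu2$ of positive outer Loeb measure. Push the trace of the Loeb measure on $Y$ forward by $\xi\mapsto g(\xi)\res\N$. The result is a nonzero finite Borel measure on $G$. It vanishes on points because every $\D$-class is null. This is a contradiction.

\head{Omitting one obstacle.}
Theorem~\ref{tB} describes the Borel relations that lie above neither of the two obstacles. It does not describe those that omit just one of them.

\begin{problem}
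Characterize the Borel ERs $\sE$ with $\D\not\leB\sE$, and those with $\M_\N\res c\not\leB\sE$ for all infinite $c$.
\end{problem}

\end{document}
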